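# A SHORT PROOF OF THE FUNCTIONAL LIMIT THEOREM FOR THE NUMBER OF CLUSTERS IN A ONE-DIMENSIONAL GAS

Claude

*Autonomous unpublished manuscript*

Consider $n$ identical particles placed at random on the line, which start at rest, attract each other and stick together on collision. Vysotsky proved a functional central limit theorem for the number $K_n(t)$ of clusters at time $t$. We give a short proof that uses limit theorems for independent variables only. It rests on two observations. First, the number of collisions is *almost additive* when the system is cut in two. Second, for Poisson initial positions, collisions form a Poisson process if time is measured by the *contraction* of the system. The proof removes the extra moment assumption of the original theorem. It also identifies the limits in the Poisson and the uniform models as a time-changed Wiener process and Brownian bridge.

*AMS subject classifications.* Primary 60K35, 82C22; secondary 60F17.

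*Key words and phrases.* Sticky particles, number of clusters, almost additivity, empirical process.

## 1. Introduction.

**1.1. The model.** Take $n$ particles of mass $\frac1n$, at rest on the real line at time zero. Each particle accelerates at a rate equal to the mass on its right minus the mass on its left. Colliding particles merge into a *cluster*, conserving mass and momentum. We write $K_n(t)$ for the number of clusters at time $t$, single particles included.

Let $S_i=X_1+\dots+X_i$, where the $X_i$ are nonnegative i.i.d. r.v.'s with $\mathbb EX_i=1$. Throughout the paper the $X_i$ are *continuous*, that is, their distribution has no atoms. In the *i.d.* (independent distances) *model*, the particles start from $\frac1nS_1,\dots,\frac1nS_n$. The case of standard exponential $X_i$ is the *Poisson model*. In the *uniform model*, the particles start from $n$ independent uniform points of $[0,1]$.

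**1.2. The result and earlier work.** Put $\mu:=\sup\{y:\mathbb P\{X_i<y\}=0\}$. Let $W$ be a Wiener process and $W^\circ$ a Brownian bridge.

**THEOREM 1.** (i) *In the i.d. model, the limit $a(t):=\lim_n \mathbb EK_n(t)/n$ exists for $t\in[0,1)$, and*

$$\frac{K_n(\cdot)-na(\cdot)}{\sqrt n}\xrightarrow{\mathcal D}K(\cdot)\qquad\text{in }D[0,1-\varepsilon]\text{ for every }\varepsilon\in(0,1).\tag{1}$$

*Here $K$ is a centered Gaussian process on $[0,1)$ with continuous trajectories and $K(0)=0$. Its covariance $R(s,t)$ is continuous on $[0,1)^2$, strictly positive on $(\sqrt\mu,1)^2$, and zero elsewhere.*

(ii) *In the Poisson and the uniform models,* (1) *holds with $a(t)=1-t^2$ and the respective limits*

$$K^{\rm Poiss}(t)=W(t^2),\qquad K^{\rm Unif}(t)=W^\circ(t^2).$$

*In particular, $R^{\rm Unif}(s,t)=\min(s^2,t^2)-s^2t^2=R^{\rm Poiss}(s,t)-s^2t^2$.*

By (1), $K_n(t)/n\to a(t)$ in probability, so $a$ is the centering function used by Vysotsky [12]. Thus Theorem 1 contains the main theorem of [12]. That theorem assumes in addition that $\mathbb EX_i^\gamma<\infty$ for some $\gamma>4$, and $R^{\rm Poiss}$ is obtained there only as a series.

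The proof in [12] passes to the merging times of an infinite system. It bounds the strong mixing coefficients of their truncations through a localization lemma and the Baum–Katz theorem, and then applies Shao's theorem on empirical processes of mixing sequences. The uniform case also needs the formula $a(t)=1-t^2$, which comes from the long computation of a separate paper [11].

None of these steps is used here. For (i), we cut the system into independent pieces and control the error by Doob's inequality. For (ii), we express $K_n$ exactly through a uniform empirical distribution function, which gives the centering and both limits at once. The other results we quote are four textbook facts on weak convergence and independent variables.

Several of the ideas have known sources.

- The method of barycenters is due to E, Rykov and Sinai [4] and Martin and Piasecki [10]. Formula (3), which we reprove, is Proposition 4.3 of Lifshits and Shi [9].
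- The dyadic cutting follows Le Gall's treatment of the range of a random walk [8]; see also Asselah, Schapira and Sousi [1].
- From [12] we take the principle that aggregation is local, the coupling of the Poisson and the uniform models, and the use of positive correlations to prove $R>0$. The positive correlation of merging times is attributed there to Lifshits.
- The works closest to Section 5 are those of Bertoin [2] and Giraud [6], who connect sticky particles with Poisson or uniform positions to the additive coalescent. The idea that such positions are preserved by the dynamics belongs to that line of work.

**1.3. Organization of the paper.** Section 2 is deterministic. Section 3 establishes almost additivity. Parts (i) and (ii) of Theorem 1 are proved in Sections 4 and 5. Section 6, which is not needed for the theorem, records a by-product concerning the moment $t=1$.

## 2. Barycenters and merging times.

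Number the particles from left to right, and call a nonempty set of consecutive numbers a *block*. A cluster formed by the block $J=(l,k]$ has acceleration $(n-k-l)/n$, which is the average of $(n+1-2i)/n$ over $i\in J$. At a collision, positions and speeds are averaged according to mass. So, by induction over collisions, the position of this cluster at time $t$ is the average over $i\in J$ of

$$\frac{S_i}{n}+\frac{n+1-2i}{2n}\,t^2 .$$

Multiply all positions by $n$, subtract the common term $(n+1)t^2/2$, and *use $u=t^2$ as time from now on*. The dynamics becomes the following: a cluster $J$ is located at

$$z_J(u):=\frac1{|J|}\sum_{i\in J}(S_i-iu),$$

and clusters merge when they meet.

This rule does not involve $n$. We may therefore apply it to the particles of any block $B$ alone, and we call the result the *system $B$*. For $j,j+1\in B$, let $\tau_j^B$ be the time at which $j$ and $j+1$ merge in this system. Put

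$$M_B(u):=\sum_{j:\ j,j+1\in B}\mathbb 1_{\{\tau^B_j\le u\}},\qquad M_n:=M_{[1,n]},\qquad\text{so that}\qquad K_n(t)=n-M_n(t^2).\tag{2}$$

If a block $J$ starts right after a block $I$ ends, then $z_J-z_I$ decreases with speed $(|I|+|J|)/2$. It vanishes at the time

$$\theta(I,J):=\frac{2\,(z_J(0)-z_I(0))}{|I|+|J|}.$$

**LEMMA 1.** (a) *Suppose that at time $u$ the system $B$ has a cluster $[l,k]$ located at $y$. Then $z_J(u)\ge y$ for every block $J\subset B$ starting at $l$, and $z_I(u)\le y$ for every block $I\subset B$ ending at $k$.*

(b) *For $j,j+1\in B$,*

$$\tau_j^B=\min\{\theta(I,J):\ I,J\subset B,\ I\text{ ends at }j,\ J\text{ starts at }j+1\}.\tag{3}$$

PROOF. (a) Let $y_i(u)$ be the position of the cluster containing $i$, and put

$$P_j(u):=\sum_{i\in B,\ i\le j}\big(S_i-iu-y_i(u)\big).$$

A whole cluster contributes zero to this sum. An initial part of a cluster contributes a term with positive derivative, because the mean index of the part is less than that of the cluster. Since $P_j$ is continuous and $P_j(0)=0$, we get $P_j\ge0$.

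For the given cluster, $P_{l-1}(u)=P_k(u)=0$. Hence the sum of $S_i-iu-y_i(u)$ is nonnegative over $J$ and nonpositive over $I$. It remains to note that $y_i(u)\ge y$ on $J$ and $y_i(u)\le y$ on $I$.

(b) Take $I,J$ as in (3). If $u<\tau_j^B$, then (a) gives $z_I(u)\le y_j(u)<y_{j+1}(u)\le z_J(u)$, that is, $u<\theta(I,J)$. So $\tau_j^B\le\theta(I,J)$. Equality holds when $I$ and $J$ are the clusters containing $j$ and $j+1$ just before these particles merge. □

The time $\theta(I,J)$ is a linear combination, with positive coefficients, of the distances $X_i$ inside $I\cup J$. The coefficients sum to one, as is seen by setting all $X_i=1$. Hence (3) has the following consequences.

1. The r.v. $\tau_j^B$ is continuous and is a nondecreasing function of the $X_i$.
2. We have $\mu<\tau_j^B\le X_{j+1}$ a.s. Indeed, all $X_i>\mu$ a.s., and $\theta(\{j\},\{j+1\})=X_{j+1}$.
3. The merging times of the system $B$ depend only on the distances inside $B$. They are independent for disjoint blocks and identically distributed for blocks of equal size.

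## 3. Study of the i.d. model. Almost additivity.

Fix $b\in(0,1)$, and let $\|\cdot\|$ be the supremum norm on $[0,b]$.

**3.1. The size of a cluster.**

**LEMMA 2.** *There is a constant $c=c(b)$ such that, for every block $B$ and every $i\in B$, the cluster $C$ of the system $B$ containing $i$ at time $b$ satisfies $\mathbb E|C|\le\mathbb E|C|^2\le c$.*

PROOF. The function $\lambda\mapsto\mathbb Ee^{\lambda(b-X_1)}$ is finite for $\lambda\ge0$, and its right derivative at zero is $b-1<0$. So it takes a value $q<1$ at some $\lambda>0$. By Markov's inequality, $\mathbb P\{S_m\le mb\}\le q^m$.

If $C=[l,k]$, then Lemma 1(a) with $J=\{l\}$ and $I=\{k\}$ gives $S_k-S_l\le(k-l)b$. At most $m$ blocks of size $m$ contain $i$, so $\mathbb P\{|C|=m\}\le mq^{m-1}$. Take $c:=\sum_{m\ge1}m^3q^{m-1}$. □

**3.2. The effect of one cut.**

**LEMMA 3.** *Cut a block $B$ into two blocks $B'$ and $B''$. The defect $\Delta:=M_B-M_{B'}-M_{B''}$ is nonnegative, and its total variation $V$ on $[0,b]$ satisfies $\mathbb EV\le2c$ and $\mathbb EV^2\le4c$.*

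PROOF. Let the cut lie between $m$ and $m+1$. For $j\ne m$, let $\tau_j'$ be the merging time of $j$ and $j+1$ in whichever of the systems $B',B''$ contains them. Put $\tau'_m:=\infty$. By (3), $\tau_j'\ge\tau_j^B$, so

$$\Delta(u)=\sum_j\mathbb 1_{\{\tau_j^B\le u<\tau_j'\}}.$$

Let $C$ be the cluster of the system $B$ containing $m$ at time $b$. We claim that the $j$th term vanishes on $[0,b]$ if $j\notin C$.

This is clear if $\tau_j^B>b$. Otherwise, at time $b$ the particles $j$ and $j+1$ lie in a common cluster. This cluster does not contain $m$, so it lies on one side of the cut. It includes the two clusters $I,J$ whose collision merged $j$ and $j+1$. Therefore (3) gives $\tau_j'\le\theta(I,J)=\tau_j^B$, which proves the claim.

Thus $V\le2|C|$, and Lemma 2 applies. □

**3.3. The effect of many cuts.** Independent defects are summed by a standard symmetrization argument.

**LEMMA 4.** *Let $f_1,\dots,f_m$ be independent random right-continuous step functions on $[0,b]$, with $f_i(0)=0$ and with square integrable total variations $V_i$. Then*

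$$\mathbb E\Big\|\sum_i(f_i-\mathbb Ef_i)\Big\|^2\le16\sum_i\mathbb EV_i^2 .$$

PROOF. Take an independent copy $(f_i')$ of $(f_i)$ and independent symmetric signs $\epsilon_i$. By Jensen's inequality, the left-hand side is at most

$$\mathbb E\Big\|\sum_i(f_i-f_i')\Big\|^2=\mathbb E\Big\|\sum_i\epsilon_i(f_i-f_i')\Big\|^2\le4\,\mathbb E\Big\|\sum_i\epsilon_if_i\Big\|^2 .$$

So it suffices to prove $\mathbb E\|\sum\epsilon_if_i\|^2\le4\sum V_i^2$ for nonrandom $f_i$.

The left-hand side of this inequality is convex in each $f_i$. Moreover, $f_i$ is a convex combination of functions $\pm V_i\mathbb 1_{[v,b]}$, one for each of its jumps. We may therefore assume that $f_i=\pm V_i\mathbb 1_{[v_i,b]}$ and, after relabeling, that $v_1\le\dots\le v_m$. Every value of $\sum\epsilon_if_i$ is then a partial sum of the independent centered variables $\pm\epsilon_iV_i$. Doob's $L^2$ inequality gives the bound. □

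## 4. Proof of Theorem 1 for the i.d. model.

Call a sequence of processes $Y_n$ on a compact interval *asymptotically equicontinuous* if

$$\lim_{h\to0}\limsup_{n\to\infty}\mathbb P\Big\{\sup_{|u-v|\le h}|Y_n(u)-Y_n(v)|>x\Big\}=0\qquad\text{for all }x>0 .$$

A finite sum of such sequences has the same property, whatever the dependence between them. We need three classical facts.

**FACT 1** ([3], Theorems 15.1 and 15.5). *If random elements of $D[0,b]$ are asymptotically equicontinuous and their finite-dimensional distributions converge, then they converge weakly to a process with continuous trajectories.*

**FACT 2** (Donsker; see [3], Theorem 16.4). *Let $F_n$ be the empirical distribution function of $n$ i.i.d. r.v.'s with a continuous distribution function $F$. On any compact interval, the empirical processes $\sqrt n(F_n-F)$ are asymptotically equicontinuous and converge weakly to $W^\circ(F(\cdot))$.*

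**FACT 3** (Harris's inequality; see [5]). *Two bounded coordinate-wise nonincreasing functions of finitely many independent r.v.'s have nonnegative covariance.*

PROOF OF THEOREM 1(i). Put $b:=(1-\varepsilon)^2$.

*Step 1. The mean.* By Lemma 3,

$$0\le\mathbb EM_{n+m}-\mathbb EM_n-\mathbb EM_m\le2c\qquad\text{on }[0,b].$$

By superadditivity, $\mathbb EM_n(u)/n$ converges, so $a(t)$ exists. Iterating the inequality gives $\|\mathbb EM_{kn}-k\,\mathbb EM_n\|\le2ck$. Dividing by $k$ and letting $k\to\infty$, we obtain

$$|\mathbb EK_n(t)-na(t)|\le2c,\qquad 0\le t\le1-\varepsilon.\tag{4}$$

It is thus enough to study $Y_n:=(M_n-\mathbb EM_n)/\sqrt n$.

*Step 2. Cutting the system.* For $r\ge0$, divide $[1,n]$ into consecutive blocks of size $2^r$, the last one possibly shorter. Put

$$Y_n^{(r)}:=\frac1{\sqrt n}\sum_B(M_B-\mathbb EM_B),$$

where the sum is over these blocks. Note that $Y_n^{(0)}=0$, and that $Y_n^{(r)}=Y_n$ once $2^r\ge n$.

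The difference $\sqrt n\,(Y_n^{(r+1)}-Y_n^{(r)})$ is a sum of at most $n2^{-r}$ centered defects. They belong to disjoint blocks and so are independent. Lemmas 3 and 4 give

$$\mathbb E\|Y_n^{(r+1)}-Y_n^{(r)}\|^2\le64c\,2^{-r}.$$

Summing the square roots over the levels $r,r+1,\dots$, we get

$$\big(\mathbb E\|Y_n-Y_n^{(r)}\|^2\big)^{1/2}\le\delta_r:=28\sqrt c\;2^{-r/2}\qquad\text{for all }n\text{ and }r.\tag{5}$$

*Step 3. Convergence.* Fix $r$ and put $m:=2^r$. The incomplete block contributes at most $m/\sqrt n$ to $Y_n^{(r)}$. The rest is $n^{-1/2}$ times a sum of $\lfloor n/m\rfloor$ i.i.d. copies of the bounded process $M_m-\mathbb EM_m$. So the covariance of $Y_n^{(r)}$ tends to

$$Q_r(u,v):=m^{-1}\operatorname{cov}(M_m(u),M_m(v)),$$

which is continuous by Property 1. By the central limit theorem, the finite-dimensional distributions of $Y_n^{(r)}$ tend to the centered Gaussian ones with covariance $Q_r$.

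By (2), the same sum splits into $m-1$ empirical processes of i.i.d. continuous r.v.'s, one for each position $j$ in a block, each multiplied by $(\lfloor n/m\rfloor/n)^{1/2}\le 1$. Hence $Y_n^{(r)}$ is asymptotically equicontinuous by Fact 2.

Since (5) is uniform in $n$, these properties pass to $Y_n$ on letting first $n\to\infty$ and then $r\to\infty$:

- The moduli of continuity of $Y_n$ and $Y_n^{(r)}$ differ by at most $2\|Y_n-Y_n^{(r)}\|$. So $Y_n$ is asymptotically equicontinuous.
- Their covariances differ by at most $3\delta_0\delta_r$, because $\mathbb E\|Y_n\|^2\le\delta_0^2$ by (5). So $Q(u,v):=\lim_n\operatorname{cov}(Y_n(u),Y_n(v))$ exists. It is the uniform limit of the $Q_r$ on $[0,b]^2$ and is therefore continuous.
- The characteristic functions of their finite-dimensional distributions differ, at a point $(\lambda_1,\dots,\lambda_k)$, by at most $\delta_r\sum|\lambda_i|$. So the finite-dimensional distributions of $Y_n$ tend to the centered Gaussian ones with covariance $Q$.

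By Fact 1, $Y_n$ converges in $D[0,b]$ to a continuous centered Gaussian process with covariance $Q$. The definition of $Q$ does not involve $b$. Hence a centered Gaussian process $G$ on $[0,1)$ with covariance $Q$ has a continuous modification on every $[0,b]$, and thus on $[0,1)$. By (2) and (4), relation (1) holds with

$$K(t):=-G(t^2),\qquad R(s,t)=Q(s^2,t^2).$$

*Step 4. The sign of the covariance.* If $u\le\mu$, then $M_n(u)=0$ a.s. by Property 2. So $K(0)=0$, and $R$ vanishes outside $(\sqrt\mu,1)^2$.

Now let $\mu<u\le v<1$, and write $\tau_j:=\tau_j^{[1,n]}$. By Property 1 and Fact 3, all covariances of $\mathbb 1_{\{\tau_i\le u\}}$ and $\mathbb 1_{\{\tau_j\le v\}}$ are nonnegative. Keeping only those with $i=j$ and using $\tau_j\le X_{j+1}$, we get

$$\operatorname{cov}(M_n(u),M_n(v))\ge\sum_{j=1}^{n-1}\mathbb P\{\tau_j\le u\}\,\mathbb P\{\tau_j>v\}\ge\mathbb P\{X_1\le u\}\,\big(\mathbb EK_n(\sqrt v)-1\big).$$

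If $C_i$ is the cluster containing $i$ at time $v$, then $K_n(\sqrt v)=\sum_{i=1}^n|C_i|^{-1}$. By Jensen's inequality and Lemma 2, the mean of this sum is at least $n/c(v)$. Therefore $Q(u,v)\ge\mathbb P\{X_1\le u\}/c(v)>0$. □

## 5. Proof of Theorem 1 for the Poisson and the uniform models.

Let the $X_i$ be standard exponential, and consider the system $[1,n]$ with $n\ge2$. Let $L(u)$ be the distance between its leftmost and rightmost clusters. We call $\Lambda(u):=L(0)-L(u)$ the *contraction* of the system.

If these two clusters consist of $l$ and $k$ particles, their velocities are $-(l+1)/2$ and $-n+(k-1)/2$. Hence, between collisions,

$$\Lambda'(u)=n-\frac{l+k}2 .\tag{6}$$

In particular, $\Lambda$ increases strictly until the last collision. Afterwards it equals $L(0)=S_n-S_1$.

**LEMMA 5.** *Almost surely, the merging times are distinct. Denote them by $\sigma_1<\dots<\sigma_{n-1}$ and put $\sigma_0:=0$. Then the increments $\Lambda(\sigma_k)-\Lambda(\sigma_{k-1})$, $1\le k\le n-1$, are independent standard exponential r.v.'s.*

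PROOF. Suppose that independent standard exponential gaps $g_1,\dots,g_m$ shrink with constant speeds $p_1,\dots,p_m>0$, and put $p:=\sum p_i$. Let $s:=\min_i g_i/p_i$ be the time at which the first gap closes. This gap is a.s. unique. On the event that it has number $j$, substitute $g_j=p_js$ and $g_i=p_is+g_i'$ for $i\ne j$. The distribution $\prod_i e^{-g_i}dg_i$ becomes

$$\frac{p_j}{p}\cdot pe^{-ps}\,ds\cdot\prod_{i\ne j}e^{-g_i'}\,dg_i',\qquad s>0,\ g'_i>0.$$

Thus the total shrinkage $ps$ and the $m-1$ remaining gaps are independent standard exponential r.v.'s, and they are independent of $j$.

Let $\mathcal H_k$ be the $\sigma$-algebra generated by the times and the participants of the first $k$ collisions. We claim that, given $\mathcal H_k$, the gaps between clusters at time $\sigma_k$ are independent standard exponentials. This is true for $k=0$; assume it for some $k<n-1$.

Until the next collision, the gap between neighboring clusters $I$ and $J$ shrinks with speed $(|I|+|J|)/2$, which is $\mathcal H_k$-measurable. The total shrinkage is $\Lambda(\sigma_{k+1})-\Lambda(\sigma_k)$. By the computation above, this increment is standard exponential and independent of $\mathcal H_k$, and the claim holds for $k+1$. The earlier increments are $\mathcal H_k$-measurable by (6), so the lemma follows. □

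**FACT 4** ([7], Section 9.1). *If $\Gamma_k$ is a random walk with standard exponential increments, then $(\Gamma_k/\Gamma_{n+1})_{k=1}^n$ is independent of $\Gamma_{n+1}$ and is distributed as an ordered sample of $n$ independent uniform points of $[0,1]$.*

PROOF OF THEOREM 1(ii). Put

$$\Gamma_k:=\Lambda(\sigma_k)\ \text{ for }k\le n-1,\qquad\Gamma_n:=S_n,\qquad\Gamma_{n+1}:=S_{n+1}.$$

Since $\Gamma_{n-1}=S_n-S_1$, the last two increments of this sequence are $X_1$ and $X_{n+1}$. The earlier ones are functions of $X_2,\dots,X_n$. So, by Lemma 5, all $n+1$ increments are independent standard exponentials.

Let $F_n$ be the empirical distribution function of the points $\Gamma_k/S_{n+1}$, $1\le k\le n$, and put

$$\alpha_n(x):=\sqrt n\,(F_n(x)-x),\qquad\beta_n:=\frac{S_{n+1}}n,\qquad\varphi_n(u):=\frac{\Lambda(u)}{S_{n+1}} .$$

By Fact 4, $\alpha_n$ is a uniform empirical process independent of $\beta_n$. For $k\le n-1$, the inequality $\sigma_k\le u$ is equivalent to $\Gamma_k\le\Lambda(u)$. Also, $\Gamma_n>\Lambda(u)$ for all $u$. This gives the exact formula

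$$M_n(u)=nF_n(\varphi_n(u)),\qquad u\ge0.\tag{7}$$

By Fact 4 again, the uniform model is obtained by replacing each $S_i$ with $S_i/\beta_n$. According to (3), this divides all merging times by $\beta_n$, so

$$M_n^{\rm Unif}(u)=M_n(\beta_nu).\tag{8}$$

Fix $b<1$. By (6), $\sup_{u\le b}|\Lambda(u)-nu|$ is at most half the sum of the sizes of the two extreme clusters at time $b$. By Lemma 2, its mean is at most $c(b)$. This holds for every $b<1$, and $\beta_n\to1$ in probability. Therefore, uniformly in $u\in[0,b]$,

$$\varphi_n(u)=u/\beta_n+O_{\mathbb P}(1/n),\qquad\varphi_n(\beta_nu)=u+O_{\mathbb P}(1/n);$$

the second relation follows from the first, applied with some $b'\in(b,1)$.

Substitute these relations into (7) and (8), and use the asymptotic equicontinuity of $\alpha_n$ on $[0,1]$. Uniformly in $u\in[0,b]$, we obtain

$$\frac{M_n^{\rm Unif}(u)-nu}{\sqrt n}=\alpha_n(u)+o_{\mathbb P}(1),$$

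$$\frac{M_n(u)-nu}{\sqrt n}=\alpha_n(u)+u\sqrt n\,(\beta_n^{-1}-1)+o_{\mathbb P}(1).$$

By Fact 2, the first process converges to $W^\circ(u)$. By the central limit theorem and the independence of $\alpha_n$ and $\beta_n$, the second converges to $W^\circ(u)+u\eta$, where $\eta$ is standard Gaussian and independent of $W^\circ$. This limit has covariance $\min(u,v)$, so it is a Wiener process. Both limits are symmetric in distribution, and (2) completes the proof. □

## 6. A remark on the critical moment.

The weak convergence of $K_n(1)/\sqrt n$ was left open in [12], Section 7. For the Poisson model it follows from (7).

**PROPOSITION 1.** *In the Poisson model,*

$$\frac{K_n(1)}{\sqrt n}\xrightarrow{\mathcal D}\sup_{0\le x<1}\frac1{1-x}\int_x^1W(y)\,dy-\inf_{0<x\le1}\frac1x\int_0^xW(y)\,dy .$$

PROOF. Denote the right-hand side by $\Phi(W)$. The functional $\Phi$ is Lipschitz in the supremum norm. Lemma 1(a), applied to the two extreme clusters, gives

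$$L(1)=\max_kz_{[k,n]}(1)-\min_kz_{[1,k]}(1).$$

Let $w_n(y):=(S_{\lceil ny\rceil}-\lceil ny\rceil)/\sqrt n$. The averages of $w_n$ over $[0,x]$ and over $[x,1]$ are monotone in $x$ between consecutive points $k/n$, so $L(1)/\sqrt n=\Phi(w_n)$. By the invariance principle, this converges weakly to $\Phi(W)$.

Further, $1-\varphi_n(1)=(X_1+X_{n+1}+L(1))/S_{n+1}\to0$ in probability, and $\alpha_n(1)=0$. Hence (7) gives

$$\frac{K_n(1)}{\sqrt n}=\sqrt n\,(1-\varphi_n(1))-\alpha_n(\varphi_n(1))=\frac{L(1)}{\sqrt n}+o_{\mathbb P}(1).\qquad\square$$

## REFERENCES

[1] ASSELAH, A., SCHAPIRA, B. and SOUSI, P. (2018). Capacity of the range of random walk on $\mathbb Z^d$. *Trans. Amer. Math. Soc.* **370** 7627–7645.

[2] BERTOIN, J. (2002). Self-attracting Poisson clouds in an expanding universe. *Comm. Math. Phys.* **232** 59–81.

[3] BILLINGSLEY, P. (1968). *Convergence of Probability Measures*. Wiley, New York.

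[4] E, W., RYKOV, YU. G. and SINAI, YA. G. (1996). Generalized variational principles, global weak solutions and behavior with random initial data for systems of conservation laws arising in adhesion particle dynamics. *Comm. Math. Phys.* **177** 349–380.

[5] ESARY, J. D., PROSCHAN, F. and WALKUP, D. W. (1967). Association of random variables, with applications. *Ann. Math. Statist.* **38** 1466–1474.

[6] GIRAUD, C. (2005). Gravitational clustering and additive coalescence. *Stochastic Process. Appl.* **115** 1302–1322.

[7] KARLIN, S. (1968). *A First Course in Stochastic Processes*. Academic Press, New York.

[8] LE GALL, J.-F. (1986). Propriétés d'intersection des marches aléatoires. I. *Comm. Math. Phys.* **104** 471–507.

[9] LIFSHITS, M. and SHI, Z. (2005). Aggregation rates in one-dimensional stochastic systems with adhesion and gravitation. *Ann. Probab.* **33** 53–81.

[10] MARTIN, PH. A. and PIASECKI, J. (1996). Aggregation dynamics in a self-gravitating one-dimensional gas. *J. Statist. Phys.* **84** 837–857.

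[11] VYSOTSKY, V. V. (2006). The area of exponential random walk and partial sums of uniform order statistics. arXiv:math/0612490.

[12] VYSOTSKY, V. V. (2008). Clustering in a stochastic model of one-dimensional gas. *Ann. Appl. Probab.* **18** 1026–1058. arXiv:0704.0086.
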